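# A short proof of the classification of dual Garside structures in euclidean type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digne and McCammond determined which dual presentations of irreducible euclidean Artin groups are Garside structures. We prove both directions of their classification by linear algebra in the root system. The answer takes a simple form: the dual presentation is Garside exactly when the Coxeter element has positive trace.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $|S|=n$, and let $c=s_1\cdots s_n$ be a Coxeter element. Write $\ell(w)$ for the least number of reflections with product $w$, and call a factorization of that length *reduced*. Put $u\le v$ if $\ell(u)+\ell(u^{-1}v)=\ell(v)$.

The *dual presentation* has the reflections below $c$ as generators, with the relations visible in the interval $[1,c]$. It is a Garside structure, with infinitely many generators allowed as in [Mc], exactly when $[1,c]$ is a lattice. Necessity is part of the definition, and sufficiency is a general fact about such intervals [Be, Theorem 0.5.2], [DDGKM, Chapter VI]. That it presents the usual Artin group is a separate theorem [MS, Theorem C], which we do not use.

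In type $\widetilde A_m$, call $c$ *cyclic* if it is the product of the generators in their order around the diagram. This is the element used by Digne. It is unique up to diagram symmetry, and for $m\le2$ every Coxeter element is cyclic.

**Theorem.** *Let $c$ be a Coxeter element of an irreducible euclidean Coxeter group $W$. The following are equivalent.*

1. *The dual presentation is a Garside structure, that is, $[1,c]$ is a lattice.*
2. *The trace of $c$ in the $n$-dimensional geometric representation is positive.*
3. *$W$ has type $\widetilde C_m$ or $\widetilde G_2$, or $W$ has type $\widetilde A_m$ and $c$ is cyclic.*

Outside type $\widetilde A$ the diagram is a tree, so all Coxeter elements are conjugate and the dual presentation is unique. In type $\widetilde A_m$ with $m\ge3$ both outcomes occur, so there are distinct dual presentations. Thus (1)⇔(3) is the full main theorem of [Mc].

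### Earlier proofs

Digne settled types $\widetilde A$ and $\widetilde C$ [D1, D2]. McCammond [Mc] quotes Digne's positive results and treats $\widetilde G_2$ by inspection. His negative results use the Brady–McCammond model of intervals in the euclidean isometry group [BM] and a computation of the horizontal root system in each type.

Hanson and Reading [HR] give a uniform proof of both directions: the interval is a lattice exactly when an associated tame hereditary algebra has fewer than two non-homogeneous tubes. They use the representation theory of these algebras and the identification of $[1,c]$ with a poset of subcategories (see [HK]).

There are other treatments of particular cases: annulus models in types $\widetilde A$ and $\widetilde C$ [BR], weighted projective lines in type $\widetilde A$ [Ch], and arguments in rank three [DPS, Go].

### What is new

The contribution is the proof and, as far as I know, criterion (2). There are three simplifications.

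- Meets with a finite parabolic Coxeter element of rank $n-1$ are computed by deleting letters from a suitable factorization (§3). This reduces the positive cases to an observation about arcs on a circle (§6).
- A trace, read off the diagram, replaces all root computations in the negative cases (§4).
- The lattice property fails because a join and its complement would have a common nonzero vector in their moved spaces (§5). No model of the interval is needed.

The only inputs are the textbook facts (F1)–(F4) below. We use no representation theory of algebras, no Hurwitz transitivity and no previously known lattice theorem. The lattice property in finite type [Be, BW2] is reproved along the way.

Several ideas are borrowed, although we prove everything we need about them.

- Lemma 1 concerns the classical Euler (or Wall) form; compare [HK, Go]. Lemma 3 is due to Brady and Watt [BW1].
- Rotation of simple systems and Lemma 2 go back to [BGP, DR]; see also [RS].
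- Our bases correspond to the simple objects of the subcategories in [HK]. For results related to Proposition 6, see [BJ, PS, We].
- The factorization $c=\tau h$ in §5 and its rearrangements are adapted from [Mc].

## 2. Preliminaries

In §§2–3, $W$ is finite or irreducible euclidean. We use the following facts; see [Hu] and [Ka, Chapter 6] for the first two.

**(F1)** The geometric representation $V$ has a basis $\Pi=(\alpha_1,\dots,\alpha_n)$ and an invariant form $(\alpha_i,\alpha_j)=-2\cos(\pi/m_{ij})$. The roots are the vectors $w\alpha_i$, and the reflections are $r_\beta x=x-(\beta,x)\beta$. Every root is positive or negative, and $s_i$ permutes the positive roots other than $\alpha_i$. The roots in the span of a proper subset of $\Pi$ are those of the corresponding parabolic subgroup, which is finite. The same holds for every simple system $w\Pi$.

**(F2)** If $W$ is finite, the form is positive definite. If $W$ is euclidean, its radical is spanned by a $W$-fixed vector $\delta$ with positive coordinates, and $W$ acts on $V/\mathbb R\delta$ through a finite group. Up to positive scalars, $\Pi$ then consists of $\delta-\theta$ and the simple roots of a finite crystallographic root system $\Phi_0$ with highest root $\theta$. Up to positive scalars, the roots are the vectors $\beta+k\delta$ with $\beta\in\Phi_0$ and $k\in\mathbb Z$. In particular $(\beta,\beta')^2\in\mathbb Z$ for all roots $\beta,\beta'$.

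**(F3)** In a finite Coxeter group, $\ell(w)=\operatorname{rank}(1-w)$ (Carter's lemma [Ca]).

**(F4)** If the diagram is a tree, all Coxeter elements are conjugate [Bo, V.6.1].

The identity $rr'=r'(r'rr')$ moves any chosen factors of a factorization to the front, keeping their order. Hence every subproduct of a reduced factorization of $v$ is reduced and lies below $v$. It follows that $v\mapsto v^*=v^{-1}c$ reverses the order on $[1,c]$. Its square is conjugation by $c$, so it is an anti-automorphism.

### The Euler form

If $W$ is finite, put $\widehat V=V$. Otherwise adjoin one basis vector to $V$ and extend the form so that this vector is not orthogonal to $\delta$. In both cases $\widehat V$ is nondegenerate. The same reflection formula defines an action of $W$ on $\widehat V$, because the plane spanned by $\alpha_i,\alpha_j$ is nondegenerate when $m_{ij}<\infty$. Define the *moved space*
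$$M(w)=(1-w)\widehat V.$$

**Lemma 1.** *We have $\ell(c)=n$. There is a bilinear form $\langle\ ,\ \rangle$ on $V$ with the following properties. For every $v\le c$ and every reduced factorization $v=r_{\beta_1}\cdots r_{\beta_k}$, the $\beta_i$ form a basis of $M(v)$, and*
$$\langle\beta_i,\beta_j\rangle=\begin{cases}(\beta_i,\beta_j)&i<j,\\ 1&i=j,\\ 0&i>j.\end{cases}\tag{2.1}$$
*Moreover,*
$$\langle y,(1-v)x\rangle=(y,x)\qquad(y\in M(v),\ x\in\widehat V).\tag{2.2}$$

*Proof.* For any product $w=r_{\beta_1}\cdots r_{\beta_k}$, applying the reflections one at a time gives
$$(1-w)x=\sum_j\lambda_j\beta_j,\qquad\text{where}\quad \lambda_i+\sum_{j>i}(\beta_i,\beta_j)\lambda_j=(\beta_i,x).\tag{2.3}$$
So $M(w)$ lies in the span of the $\beta_i$. If they are independent, the numbers $(\beta_i,x)$, and hence the $\lambda_i$, take arbitrary values, so $M(w)$ equals the span. Thus $M(c)=V$, $\ell(c)=n$, and the roots of every reduced factorization of $c$ form a basis of $V$.

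Given such a factorization, define a form by (2.1). By (2.3) it satisfies (2.2) for $v=c$. That identity determines the form, so it does not depend on the factorization. A reduced factorization of $v\le c$ extends to one of $c$. This gives the basis statement and (2.1) for $v$, and then (2.3) gives (2.2). ∎

We use the following consequences freely. The form is nondegenerate on each $M(v)$, and $\langle x,y\rangle+\langle y,x\rangle=(x,y)$. By (2.2) it is $c$-invariant, and every $c$-fixed vector of $V$ lies in the radical of $(\ ,\ )$. If $u\le v\le c$, then $M(u)\subseteq M(v)$. Finally,
$$V=M(v)\oplus M(v^*),\qquad \langle M(v^*),M(v)\rangle=0.\tag{2.4}$$

### Frames

To *rotate* an ordered simple system, replace
$$(\alpha_1,\dots,\alpha_n)\quad\text{by}\quad(s\alpha_n,s\alpha_1,\dots,s\alpha_{n-1}),\qquad s=r_{\alpha_n}.$$
This operation is invertible and preserves the product $c$ of the simple reflections. It changes the sign of no root except $\pm\alpha_n$. Iterating in both directions from $\Pi_0=\Pi$ gives ordered simple systems $\Pi_j$ for $j\in\mathbb Z$, which we call *frames*. Performing $n$ rotations applies $s_n\cdots s_1$, so $\Pi_{j+n}=c^{-1}\Pi_j$.

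By (2.1), if $\alpha$ is the last root of a frame, then $\langle\alpha,x\rangle$ is the $\alpha$-coordinate of $x$ in that frame. If $\alpha$ is the first root, this coordinate is $\langle x,\alpha\rangle$.

In euclidean type, put $H=\{x\in V:\langle x,\delta\rangle=0\}$. This is a $c$-invariant hyperplane containing $\delta$. Roots in $H$ are *horizontal* and the others are *vertical*. In finite type, call every root vertical. Every reduced factorization of $c$ involves a vertical root, since its roots span $V$.

**Lemma 2.** *A root is vertical if and only if, up to sign, it is the last root of a frame. A horizontal root has the same sign in all frames, and the span of its $c$-orbit contains $\delta$.*

*Proof.* A last root $\alpha$ is vertical, since in euclidean type $\langle\alpha,\delta\rangle$ is a coordinate of $\delta$.

Suppose that neither $\beta$ nor $-\beta$ is ever last. Then $\beta$ has the same sign in all frames, so all the roots $c^j\beta$ have the same sign in $\Pi$. Choose $N\ge1$ such that $c^N$ is trivial modulo the radical. Then $c^N\beta=\beta$, since otherwise the roots $c^{jN}\beta=\beta+j\lambda\delta$, with $\lambda\ne0$, would take both signs.

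Hence $z=\sum_{j=0}^{N-1}c^j\beta$ is a nonzero $c$-fixed vector. So $W$ is euclidean and $z$ is a nonzero multiple of $\delta$. Finally, $N\langle\beta,\delta\rangle=\langle z,\delta\rangle=0$, so $\beta$ is horizontal. ∎

Call $e=cr_\alpha$ a *spherical coatom* if $\alpha$ is vertical. Choose the sign of $\alpha$ and a frame so that $\alpha$ is last. Then $e$ is a Coxeter element of the finite parabolic subgroup $W_e$ whose simple roots are the other $n-1$ roots of the frame. These span $M(e)$. By Lemma 1 and (F1), every reduced factorization of $e$ lies in $W_e$. So $[1,e]$ is the same in $W$ and in $W_e$.

**Lemma 3.** *Let $e$ be a spherical coatom. If $x,y\le c$ and $M(x)\subseteq M(y)\subseteq M(e)$, then $x\le y$.*

*Proof.* The image $U$ of $x-y=(1-y)-(1-x)$ lies in $M(y)$. By (2.2), $\langle M(x),U\rangle=0$, so $U\cap M(x)=0$. Since $x,y\in W_e$, (F3) gives
$$\ell(x^{-1}y)\le\operatorname{rank}(1-x^{-1}y)=\dim U\le\ell(y)-\ell(x).$$
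The reverse inequality is the triangle inequality. ∎

## 3. Meets with a spherical coatom

Fix a frame. A *base* of $v\le c$ is a set $B$ of positive roots, with $(\beta,\beta')\le0$ for distinct $\beta,\beta'\in B$, whose reflections in some order form a reduced factorization of $v$. We say that $B$ *captures* the reflection $r_\beta$ if $\beta$ or $-\beta$ is a nonnegative combination of $B$.

**Lemma 4.** *Let $B$ be a base of $v$, and suppose that the last root $\alpha$ of the frame lies in $M(v)$. Then $\alpha\in B$, it can be put last in the factorization, and the other roots of $B$ have $\alpha$-coordinate zero. The same holds with "first" in place of "last".*

*Proof.* Order $B$ as $\beta_1,\dots,\beta_k$ and write $\alpha=\sum\lambda_i\beta_i$. Since $\beta_j$ is positive,
$$0\le\langle\alpha,\beta_j\rangle=\lambda_j+\sum_{i<j}\lambda_i(\beta_i,\beta_j).$$
By induction on $j$, every $\lambda_j\ge0$. As $\alpha$ is simple, it must equal some $\beta_p$.

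For $j\ne p$, (2.1) now gives $0\le\langle\alpha,\beta_j\rangle=\langle\beta_p,\beta_j\rangle\le0$. So $\beta_j$ has $\alpha$-coordinate zero, and $r_\alpha$ commutes with $r_{\beta_j}$ for $j>p$.

For the first root, reverse all orders and transpose the form. ∎

**Lemma 5.** *Let $t\le v\le c$, with $t$ a reflection. The truth of the statement "$v$ has a base, and every base of $v$ captures $t$" does not depend on the frame.*

*Proof.* Let $\alpha$ be last in $\Pi_j$ and put $s=r_\alpha$, so that $s\alpha$ is first in $\Pi_{j+1}$. If $\alpha\notin M(v)$, the two frames have the same positive roots in $M(v)$, and hence give the same bases.

Suppose that $\alpha\in M(v)$. By Lemma 4, the rule
$$B=(\beta_1,\dots,\beta_{k-1},\alpha)\ \longleftrightarrow\ sB=(s\alpha,s\beta_1,\dots,s\beta_{k-1})$$
is a bijection between the bases of $v$ in the two frames. Both $B$ and $sB$ capture $s$.

If $t\ne s$, write $t=r_\beta$ with $\beta$ positive in both frames, and expand $\beta$ in $B$ and in $sB$. The coefficients of $\beta_i$ and $s\beta_i$ agree, because $s\beta_i\equiv\beta_i$ modulo $\mathbb R\alpha$. By Lemma 4, the remaining coefficient in each expansion is a coordinate of $\beta$ in the corresponding frame, so it is nonnegative. Thus $B$ captures $t$ if and only if $sB$ does. ∎

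**Proposition 6.** *In every frame, every $v\le c$ has a base, and every base of $v$ captures every reflection $t\le v$.*

*Proof.* We use induction on $n$. The identity has the empty base, so let $v\ne1$ and fix a reflection $t\le v$. Choose a reduced factorization $c=r_1\cdots r_n$ with $t=r_1$ and $v=r_1\cdots r_k$.

Some factor $s=r_i$ has a vertical root $\alpha$. By Lemmas 2 and 5 we may assume that $\alpha$ is last in the frame. The spherical coatom $e=cs$ has the reduced factorization
$$e=r_1\cdots r_{i-1}(sr_{i+1}s)\cdots(sr_ns).$$
If $i>k$, then $v\le e$, and we apply the induction hypothesis in $W_e$.

If $i\le k$, the same factorization shows that $vs\le e$, and that either $t=s$ or $t\le vs$. By induction $vs$ has a base. Appending $\alpha$ gives a base of $v$, since $(\alpha,\beta)\le0$ for every positive root $\beta\in M(e)$. By Lemma 4, every base of $v$ arises in this way. Such a base captures $s$, and by induction it captures every reflection below $vs$. ∎

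**Proposition 7.** *Let $e$ be a spherical coatom.*

(a) *The meet $v\wedge e$ exists for every $v\le c$.*

(b) *If $W$ is finite, then $[1,c]$ is a lattice.*

(c) *Any two elements of $[1,e]$ have a join in $[1,c]$.*

*Proof.* (a) Write $e=cr_\alpha$ with $\alpha$ last in the frame, and take a base $B$ of $v$. In the corresponding factorization, delete the factors whose roots have positive $\alpha$-coordinate. Call the remaining product $v_0$. Then $v_0\le v$, and $v_0\le e$ by Lemma 3.

Let $x\le v,e$. By Proposition 6, each positive root in a reduced factorization of $x$ is a nonnegative combination of $B$. Its $\alpha$-coordinate is zero, so the combination uses no deleted root. Hence $M(x)\subseteq M(v_0)$, and $x\le v_0$ by Lemma 3.

(b) Every $u<c$ lies below a coatom $e'$, and in finite type all coatoms are spherical. By induction on $n$, the interval $[1,e']$ is a lattice. So $u\wedge v=u\wedge(v\wedge e')$ exists. Joins exist because $[1,c]$ is self-dual.

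(c) By (b), elements $a,b\le e$ have a join $z$ in $[1,e]$. If $a,b\le v\le c$, then $a,b\le v\wedge e$, so $z\le v$. ∎

## 4. The trace: (2)⇔(3)

From now on $W$ is euclidean, and traces are taken on $V$. Given roots $\beta_1,\dots,\beta_k$, put $a_{ij}=-(\beta_i,\beta_j)$. Each reflection is the identity minus the rank-one map $x\mapsto(\beta_i,x)\beta_i$. Expanding the product gives
$$\operatorname{tr}(r_{\beta_1}\cdots r_{\beta_k})=n-2k+\sum_{p\ge2}\ \sum_{i_1<\dots<i_p}a_{i_1i_2}a_{i_2i_3}\cdots a_{i_pi_1}.\tag{4.1}$$

Apply this to $c=s_1\cdots s_n$. The terms with $p=2$ contribute $1,2,3,4$ for an edge labelled $3,4,6,\infty$, respectively. A nonzero term with $p\ge3$ requires a cycle in the diagram whose vertices occur in cyclic order. A tree has $n-1$ edges and a cycle has $n$, so we obtain the following values.

| Type | $\operatorname{tr}c$ |
|---|---|
| $\widetilde A_1$ | $2$ |
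| $\widetilde C_m$ $(m\ge2)$, $\widetilde G_2$, cyclic $\widetilde A_m$ $(m\ge2)$ | $1$ |
| $\widetilde B_m$ $(m\ge3)$, $\widetilde F_4$, all other orderings in type $\widetilde A_m$ | $0$ |
| $\widetilde D_m$ $(m\ge4)$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$ | $-1$ |

This proves (2)⇔(3).

## 5. The negative cases: (1)⇒(2)

Assume that $\operatorname{tr}c\le0$. We find two elements of $[1,c]$ with no join.

**Step 1: split off a translation.** After a cyclic conjugation of $c$, we may assume that $\alpha_1$ is a multiple of $\delta-\theta$. Let $r$ be the reflection whose root is proportional to $\theta$, and write
$$c=\tau h,\qquad \tau=s_1r,\qquad h=rs_2\cdots s_n.$$
The element $h$ lies in the Weyl group of $\Phi_0$. So $\ell(h)\le n-1$ by (F3), and $\ell(h)\le n-2$ by parity. Since $\ell(c)=n$, we get $\ell(\tau)=2$, $\ell(h)=n-2$, $\tau\le c$ and $h=\tau^*$.

We have $\delta\in M(\tau)$, so $M(h)\subseteq H$ by (2.4). Also $\tau$ acts trivially on $V/\mathbb R\delta$ and on $\delta$, so $\operatorname{tr}h=\operatorname{tr}c$.

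**Step 2: split $h$.** Take a base of $h$, and join two of its $n-2$ roots by an edge when they are not orthogonal. In (4.1) every term of the sum is nonnegative, and each edge contributes at least $1$ by (F2). Thus
$$0\ge\operatorname{tr}h\ge4-n+\#\{\text{edges}\}.$$
A graph with $n-2$ vertices and at most $n-4$ edges is disconnected. Hence $h=h_1h_2$, where the lengths add and the spaces $U_i=M(h_i)$ are nonzero and orthogonal for $(\ ,\ )$.

Put $h_i'=\tau h_i\tau^{-1}$. As $h$ preserves $U_i$, we have
$$M(h_i')=\tau U_i=cU_i\subseteq U_i+\mathbb R\delta.$$
It follows that
$$\delta\in M(h_i)+M(h_i')\qquad(i=1,2).\tag{5.1}$$
This is immediate if $cU_i\ne U_i$. If $cU_i=U_i$, it follows from Lemma 2, because $U_i$ contains a horizontal root.

**Step 3: the missing join.** Since $\delta$ is in the radical, both $h_1$ and $h_1'$ commute with both $h_2$ and $h_2'$. Lengths add in each of the factorizations
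$$c=\tau h_1h_2=h_1'\tau h_2=h_2'\tau h_1=h_1'h_2'\tau.$$
So for $x\in\{h_1,h_1'\}$ and $y\in\{h_2,h_2'\}$, the element $xy=yx$ is a subproduct of one of them. Therefore $y\le x^*$.

Suppose that $z=h_1\vee h_1'$ exists. Then $z^*=h_1^*\wedge(h_1')^*$ lies above $h_2$ and $h_2'$. By (5.1), $\delta\in M(z)\cap M(z^*)$, contradicting (2.4). So $[1,c]$ is not a lattice. ∎

## 6. The positive cases: (3)⇒(1)

Assume (3), and suppose that $[1,c]$ is not a lattice. By self-duality, some $u,v\le c$ have no meet. They then have two distinct maximal common lower bounds $a,b$. No $z$ satisfies $a,b\le z\le u,v$, so $a,b$ have no join. By duality, $u^*,v^*$ have no join either.

Let $X$ be the set of positive roots of reflections below $a$ or $b$. Let $Y$ be the corresponding set for $u^*$ or $v^*$. These sets have two properties.

**(I)** *Neither $X$ nor $Y$ is contained in $M(e)$ for any spherical coatom $e$.* This follows from Lemma 3 and Proposition 7(c). In particular, both sets are nonempty.

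**(II)** *For $\xi\in X$ and $\eta\in Y$, the product $r_\xi r_\eta$ is reduced and lies below $c$. Hence $\langle\eta,\xi\rangle=0$.* Indeed, it is a subproduct of a reduced factorization of $uu^*$ or of $vv^*$.

By (II), $X\subseteq M(cr_\eta)$ for each $\eta\in Y$. Likewise $Y\subseteq M(r_\xi c)=M(cr_{c^{-1}\xi})$ for each $\xi\in X$. So (I) forces every root of $X\cup Y$ to be horizontal.

**The case $n\le3$.** By (II), roots $\xi\in X$ and $\eta\in Y$ span a plane in $H$ on which $\langle\ ,\ \rangle$ is nondegenerate. This is impossible, because $\dim H\le2$, $\delta\in H$ and $\langle H,\delta\rangle=0$. This settles $\widetilde A_1$, $\widetilde A_2$, $\widetilde C_2$ and $\widetilde G_2$.

**Types $\widetilde A_m$ and $\widetilde C_m$ with $m\ge3$.** Renumber the generators $s_0,\dots,s_m$ in order along the diagram. We may assume that $c=s_0\cdots s_m$, by (F4) in type $\widetilde C$ and by hypothesis in type $\widetilde A$. In the normalization of (F2),
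$$\delta=\alpha_0+\dots+\alpha_m\quad(\widetilde A_m),\qquad \delta=\sqrt2\,\alpha_0+2(\alpha_1+\dots+\alpha_{m-1})+\sqrt2\,\alpha_m\quad(\widetilde C_m).$$
Define vectors indexed by $\mathbb Z/m$:
$$\gamma_i=\alpha_i\quad(1\le i\le m-1),\qquad \gamma_0=\delta-(\alpha_1+\dots+\alpha_{m-1}).$$

Applying $s_m,\dots,s_0$ in turn gives $c\gamma_i=\gamma_{i+1}$ for $1\le i\le m-1$. Then $c\gamma_0=\gamma_1$, since $c\delta=\delta$. So the $\gamma_i$ are positive roots, and $m\langle\gamma_i,\delta\rangle=\langle\delta,\delta\rangle=0$. Being independent, they form a basis of $H$. In this basis
$$\langle x,y\rangle=\sum_{i\in\mathbb Z/m}x_i(y_i-y_{i+1})\qquad(x,y\in H).\tag{6.1}$$
Indeed, the two sides agree on $\gamma_1,\dots,\gamma_{m-1}$, and both vanish when either argument is $\delta$.

The roots of $\Phi_0$ in $H$ form the system of type $A_{m-1}$ with simple roots $\gamma_1,\dots,\gamma_{m-1}$. By (F2), every positive horizontal root therefore has the form
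$$\gamma_p+\gamma_{p+1}+\dots+\gamma_q+k\delta,$$
where $k\ge0$ and $[p,q]$ is a nonempty proper arc of the circle $\mathbb Z/m$.

*Claim. For each $\xi\in X$ and $\eta\in Y$ there is an index $i$ with $\xi_i=\eta_i=0$.*

To see this, extend $r_\xi r_\eta$ to a reduced factorization of $c$. Some later factor has a vertical root $\alpha$, which we may take to be last in a frame. The functional $\langle\alpha,\cdot\rangle$ vanishes on $\xi$ and $\eta$ by (2.1). It is nonnegative on every $\gamma_i$ by Lemma 2, and it is positive on their sum $\delta$. Since $\xi$ and $\eta$ have nonnegative coordinates, any $i$ with $\langle\alpha,\gamma_i\rangle>0$ proves the claim.

Thus every root in $X\cup Y$ has $k=0$, and we identify it with its arc. The claim also says that an arc of $X$ and an arc of $Y$ never cover the circle together.

Let $[p,q]$ be a longest arc in $X\cup Y$. Suppose first that it belongs to $Y$. By (II) and (6.1), $\xi_p=\xi_{q+1}$ for all $\xi\in X$. An arc of $X$ containing $p$ would therefore contain $q+1$, and so would contain $[p,q+1]$ or $[q+1,p]$. The first is longer than $[p,q]$, and the second covers the circle together with $[p,q]$. So no arc of $X$ contains $p$.

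If instead $[p,q]$ belongs to $X$, then $\eta_q=\eta_{p-1}$ for all $\eta\in Y$. The same argument shows that no arc of $Y$ contains $q$.

In either case, for some $i$, one of $X,Y$ lies in
$$\operatorname{span}\{\gamma_j:j\ne i\}=c^i\operatorname{span}\{\alpha_1,\dots,\alpha_{m-1}\}\subseteq c^iM(cs_m)=M(cr_{c^i\alpha_m}).$$
The root $c^i\alpha_m$ is vertical, so this contradicts (I). Hence $[1,c]$ is a lattice, and the Theorem is proved. ∎
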